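\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=16cm,textheight=21cm,heightrounded]{geometry}
\usepackage[colorlinks]{hyperref}
\hypersetup{linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Cartan-Hadamard conjecture in dimension $\boldsymbol{n}$}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mb}{\mathbb{M}}
\newcommand{\Vs}{\mathsf{V}}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of rigidity for Sobolev inequalities on CH manifolds]{A short proof of rigidity for Sobolev inequalities \\ on Cartan-Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming the Cartan-Hadamard conjecture, Muratori and Soave showed that a Cartan-Hadamard manifold on which the best constant in a $p$-Sobolev inequality ($1<p<n$) is attained must be isometric to $\R^n$, the optimizer being an Aubin-Talenti profile. We give a short and elementary proof of this theorem. A single chain of integral inequalities shows that the modulus of an optimizer is an explicit function of a $1$-Lipschitz function whose sublevel sets have Euclidean volume, and volume comparison then forces flatness. The argument uses neither the $p$-Laplace equation, nor the P\'olya-Szeg\H{o} inequality, nor the classification of Euclidean optimizers. It also needs a weaker hypothesis, since the equality case of the conjecture plays no role.
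\end{abstract}

\maketitle

\section{Introduction and main result}

Let $\Mb^n$ be a Cartan-Hadamard manifold of dimension $n\ge2$, namely a simply connected, complete Riemannian manifold whose sectional curvatures are nonpositive, and let $1<p<n$. Such a manifold always supports the Sobolev inequality
\begin{equation}\label{sob}
\|f\|_{L^{p^*}(\Mb^n)}\le C\,\|\nabla f\|_{L^p(\Mb^n)}\quad\forall f\in\dot W^{1,p}(\Mb^n)\,,\qquad p^*:=\frac{np}{n-p}\,,
\end{equation}
where $\dot W^{1,p}(\Mb^n)$ is the completion of $C^1_c(\Mb^n)$ in the norm on the right-hand side (see \cite[Chapter 8]{Hebey}). The value of the \emph{optimal constant} is tied to the following statement, in which $V$ and $\mathrm{Per}$ are the Riemannian volume and perimeter, and $\omega_n$ is the measure of the Euclidean unit ball.

\begin{conjecture}
All bounded measurable subsets $\Omega$ of a Cartan-Hadamard manifold $\Mb^n$ satisfy
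\begin{equation}\label{iso}
\mathrm{Per}(\Omega)\ge n\,\omega_n^{\frac1n}\,V(\Omega)^{\frac{n-1}{n}}\,,
\end{equation}
and, up to null sets, only isometric copies of Euclidean balls give equality.
\end{conjecture}

The cases $n=2,3,4$ are classical \cite{Weil,BR,Kleiner,Croke}. In preprints of 2026, proofs have been given for $n\le9$ by Chen, Ghomi and Wang \cite{CGW} and for all $n$ by OpenAI \cite{OpenAI}; see also \cite{ADNR}. Whenever \eqref{iso} holds, the optimal constant in \eqref{sob} is the same as in $\R^n$ \cite[Proposition 8.2]{Hebey}.

\smallskip
Our concern is with \emph{optimal functions}. In $\R^n$ they were found by Aubin \cite{Aubin} and Talenti \cite{Talenti}. Muratori and Soave \cite[Theorem 1.1]{MS} proved that, if the conjecture is true in dimension $n$, no other Cartan-Hadamard manifold of that dimension has any. The purpose of this note is to give a simpler proof of their theorem, in the following slightly stronger form.

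\begin{theorem}\label{main}
Let $1<p<n$, and let $\Mb^n$ be a Cartan-Hadamard manifold on which \eqref{iso} holds for all bounded open sets with smooth boundary. Assume that the infimum
\begin{equation}\label{inf}
\inf_{f\in\dot W^{1,p}(\Mb^n),\,f\not\equiv0}\frac{\|\nabla f\|_{L^p(\Mb^n)}}{\|f\|_{L^{p^*}(\Mb^n)}}
\end{equation}
is attained at some $u$. Then $\Mb^n$ and $\R^n$ are isometric, and there exist $x_o\in\Mb^n$, $a\in\R\setminus\{0\}$ and $b>0$ such that
\begin{equation}\label{bubble}
u(x)=a\left(b+\dist(x,x_o)^{\frac{p}{p-1}}\right)^{-\frac{n-p}{p}}\qquad\text{for a.e.~}x\in\Mb^n\,.
\end{equation}
\end{theorem}

\begin{remark}
Nothing is assumed about the sets that give equality in \eqref{iso}. In particular their regularity, which has to be discussed in \cite[Remark 1.1]{MS}, is not an issue here. The isoperimetric hypothesis is automatic for $n\le4$ and, according to the preprints quoted above, for every $n$. The proof of Theorem \ref{main} does not depend on any of these works.
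\end{remark}

The proof in \cite{MS} starts from the critical $p$-Laplace equation solved by $|u|$. A global $L^\infty$ bound, $C^{1,\alpha}$ regularity theory, a localized Moser iteration and the strong maximum principle show that $|u|$ is positive, of class $C^1$ and vanishes at infinity. One then proves that its Euclidean rearrangement is locally Lipschitz and analyzes equality in the P\'olya-Szeg\H{o} inequality. The equality case of the conjecture yields an exhaustion of $\Mb^n$ by flat balls, and \eqref{bubble} is finally taken from the Euclidean theory. Nobili and Violo \cite{NV} have since developed a general theory of P\'olya-Szeg\H{o} inequalities for functions that are merely Sobolev, in which equality is again traced back to equality in the isoperimetric inequality.

None of these tools is needed below. We match the superlevel sets of $|u|$ with Euclidean balls on which a fixed Aubin-Talenti profile has the same $L^{p^*}$ mass. The inequalities of H\"older and Young, together with \eqref{iso}, then produce the chain \eqref{chain}, whose two ends coincide. The resulting equalities say that $|u|$ is an Aubin-Talenti profile in a variable $\rho$ satisfying
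\[
|\nabla\rho|\le1\qquad\text{and}\qquad V(\{\rho<r\})=\omega_nr^n\quad\forall r>0\,.
\]
Geodesic balls centered at a zero of $\rho$ thus have at most Euclidean volume, whereas nonpositive curvature gives the opposite bound. Flatness and \eqref{bubble} follow at the same time.

\smallskip
Several ingredients are borrowed from earlier work. The chain \eqref{chain} is modeled on the mass transportation proof of the Euclidean Sobolev inequality by Cordero-Erausquin, Nazaret and Villani \cite{CNV}, with a monotone matching of levels in place of the Brenier map. Lemma \ref{lem-iso} is a standard consequence of \eqref{iso}, which we prove by Maz'ya's truncation method \cite{Mazya}. The idea of extracting a distance-like function from an equality case comes from the study of the P\'olya-Szeg\H{o} inequality, see \cite{BZ,FV,MoSe,NV}. Finally, volume comparison was used to deduce flatness in \cite{Kristaly,KM}, where however a pole is given in advance, either by the inequality itself or by a symmetry assumption on the optimizer.

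\subsection*{Structure of the paper}
Section \ref{sec-proof} contains two short lemmas, followed by the proof of Theorem \ref{main}. The results of \cite{MS} on radial solutions of $-\Delta_pu=u^q$ are independent of this theorem and are not revisited.

\section{Optimal functions and flatness of the manifold}\label{sec-proof}

Throughout this section $\Mb^n$ and $p$ are as in Theorem \ref{main}. We set
\[
p':=\frac{p}{p-1}\,,\qquad \sigma:=\frac{n-1}{n}\,p^*=1+\frac{p^*}{p'}\,,\qquad \kappa:=\frac{n-p}{p-1}\,,\qquad U(r):=\big(1+r^{p'}\big)^{-\frac{n-p}{p}}\,,
\]
and we also write $U$ for the function $y\mapsto U(|y|)$ on $\R^n$. Differentiation gives
\begin{equation}\label{ode}
-U'(r)=\kappa\,r^{\frac1{p-1}}\,U(r)^{\frac{p^*}{p}}\,.
\end{equation}
Since $p'(n-1)>n$, the integral $J:=\int_{\R^n}|y|^{p'}U^{p^*}dy$ is finite and $r^nU(r)^\sigma\to0$ as $r\to+\infty$. Hence \eqref{ode} and an integration by parts yield
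\begin{equation}\label{U}
\int_{\R^n}|\nabla U|^p\,dy=\kappa^pJ\,,\qquad \frac n\sigma\int_{\R^n}U^\sigma\,dy=\int_{\R^n}|y|\,U^{\sigma-1}\,|\nabla U|\,dy=\kappa J\,.
\end{equation}

Apart from basic measure theory and calculus with Sobolev functions, we use only three classical facts.
\begin{itemize}
\item[(A)] Inequality \eqref{iso} for smooth bounded sets implies that
\[
n\,\omega_n^{\frac1n}\,\|f\|_{L^{\frac n{n-1}}(\Mb^n)}\le\|\nabla f\|_{L^1(\Mb^n)}
\]
for all $f\in C_c^\infty(\Mb^n)$, see \cite{FF} or \cite[Chapter 8]{Hebey}. As $\Mb^n$ is complete, this extends to $W^{1,1}(\Mb^n)$ by density.

\smallskip
\item[(B)] The infimum \eqref{inf} is at most $\|\nabla U\|_{L^p(\R^n)}/\|U\|_{L^{p^*}(\R^n)}$. To see this, approximate $U$ by functions $\varphi\in C^1_c(\R^n)$, test \eqref{inf} with $\varphi(\cdot/\varepsilon)$ in normal coordinates, and let $\varepsilon\to0$.

\smallskip
\item[(C)] For all $o\in\Mb^n$ and $r>0$ one has $V(B_r(o))\ge\omega_nr^n$, and if equality holds for one $o$ and all $r$ then $\Mb^n$ is isometric to $\R^n$. Indeed, by the theorems of Cartan-Hadamard and Rauch \cite[Chapters 7 and 10]{doCarmo}, normal coordinates at $o$ are global and all eigenvalues of the matrix $(g_{ij})$ in these coordinates are at least $1$. Equality of volumes forces $\det(g_{ij})\equiv1$, that is $g_{ij}\equiv\delta_{ij}$.
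\end{itemize}

The isoperimetric hypothesis enters only through our first lemma.

\begin{lemma}\label{lem-iso}
Let $u\in\dot W^{1,p}(\Mb^n)$, $w:=|u|$ and $\Vs(t):=V(\{w>t\})$. For every Borel function $h:(0,+\infty)\to[0,+\infty]$ we have
\[
n\,\omega_n^{\frac1n}\int_0^{+\infty}h(t)\,\Vs(t)^{\frac{n-1}{n}}\,dt\le\int_{\{w>0\}}h(w)\,|\nabla w|\,dV\,.
\]
\end{lemma}

\begin{proof}
For $t>0$ the set $\{w>t\}$ has finite volume, because $w\in L^{p^*}(\Mb^n)$, so that $|\nabla w|=|\nabla u|$ is integrable on it. Thus $\nu(E):=\int_{\{w\in E\}}|\nabla w|\,dV$ is a locally finite Borel measure on $(0,+\infty)$. For $t,\varepsilon>0$, the function $\min\{(w-t)^+,\varepsilon\}$ belongs to $W^{1,1}(\Mb^n)$ and equals $\varepsilon$ on $\{w>t+\varepsilon\}$. By (A),
\[
n\,\omega_n^{\frac1n}\,\Vs(t+\varepsilon)^{\frac{n-1}{n}}\le\frac{\nu((t,t+\varepsilon])}{\varepsilon}\,.
\]
Letting $\varepsilon\to0$, we see that the absolutely continuous part of $\nu$ has density at least $n\,\omega_n^{1/n}\,\Vs^{(n-1)/n}$ almost everywhere. It remains to integrate $h$ with respect to $\nu$.
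\end{proof}

The second lemma is where the sign of the curvature comes into play.

\begin{lemma}\label{lem-flat}
Let $\rho:\Mb^n\to[0,+\infty)$ be a $1$-Lipschitz function such that $V(\{\rho<r\})=\omega_nr^n$ for all $r>0$. Then $\Mb^n$ is isometric to $\R^n$, and $\rho=\dist(\cdot,x_o)$ for some $x_o\in\Mb^n$.
\end{lemma}

\begin{proof}
The closed set $\{\rho\le1\}$ is bounded, hence compact. Otherwise $\{\rho<2\}$ would contain infinitely many disjoint unit balls, each of volume at least $\omega_n$ by (C). Since every set $\{\rho<r\}$ is nonempty, it follows that $\rho$ vanishes at some point $x_o$. Then $\rho\le\dist(\cdot,x_o)$, whence
\[
\omega_nr^n\le V(B_r(x_o))\le V(\{\rho<r\})=\omega_nr^n\qquad\forall r>0\,.
\]
By (C), $\Mb^n$ is isometric to $\R^n$. Moreover, for each $r>0$ the open set $\{\rho<r<\dist(\cdot,x_o)\}$ has volume zero and is therefore empty, which means that $\rho=\dist(\cdot,x_o)$.
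\end{proof}

We can now prove the theorem, by showing that every optimal function gives rise to such a $\rho$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $w:=|u|$ and $\Vs(t):=V(\{w>t\})$. After multiplying $u$ by a constant, we have
\begin{equation}\label{norm}
\int_{\Mb^n}w^{p^*}dV=\int_{\R^n}U^{p^*}dy\qquad\text{and}\qquad\int_{\Mb^n}|\nabla w|^p\,dV\le\kappa^pJ\,,
\end{equation}
where the inequality follows from the optimality of $u$, (B) and \eqref{U}.

\smallskip
\noindent\emph{Step 1: matching the levels.} For $t>0$, define $R(t)\in[0,+\infty]$ by
\[
\int_{\{|y|<R(t)\}}U^{p^*}dy=\int_{\{w>t\}}w^{p^*}dV\,.
\]
The function $R$ is nonincreasing and right-continuous, it tends to $+\infty$ as $t\to0$, and it tends to $0$ as $t\to+\infty$. Consequently $v(y):=\sup\{t>0:\,R(t)>|y|\}$ is positive and finite on $\R^n\setminus\{0\}$, and
\begin{equation}\label{levels}
v(y)>t\quad\iff\quad|y|<R(t)\,.
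\end{equation}
The image of the measure $w^{p^*}dV$ under $w$ and the image of $U^{p^*}dy$ under $v$ are finite measures on $(0,+\infty)$ that agree on all half-lines $(t,+\infty)$. They therefore coincide:
\[
\int_{\{w>0\}}F(w)\,w^{p^*}dV=\int_{\R^n}F(v)\,U^{p^*}dy\qquad\text{for every Borel }F:(0,+\infty)\to[0,+\infty]\,.
\]
We choose first $F(s)=s^{-p^*}\chi_{(t,+\infty)}(s)$ and then $F=R^{p'}$. Since \eqref{levels} with $t=v(y)$ gives $R(v(y))\le|y|$, we obtain
\begin{equation}\label{two}
\Vs(t)=\int_{\{v>t\}}\Big(\frac Uv\Big)^{p^*}dy\qquad\text{and}\qquad\int_{\{w>0\}}R(w)^{p'}\,w^{p^*}dV\le J\,.
\end{equation}
The set $\{v>t\}$ has measure $\omega_nR(t)^n$, so H\"older's inequality and the identity in \eqref{two} yield
\begin{equation}\label{holder}
\int_{\{v>t\}}\Big(\frac Uv\Big)^{\sigma}dy\le\omega_n^{\frac1n}\,R(t)\,\Vs(t)^{\frac{n-1}{n}}\qquad\forall t>0\,.
\end{equation}
(If $R(t)=+\infty$, then $\Vs(t)>0$ and the right-hand side is infinite.)

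\smallskip
\noindent\emph{Step 2: the chain of inequalities.} Recalling that $\sigma-1=p^*/p'$, we have
\begin{equation}\label{chain}
\begin{aligned}
\kappa J&=n\int_0^{+\infty}t^{\sigma-1}\int_{\{v>t\}}\Big(\frac Uv\Big)^{\sigma}dy\,dt&&\quad\text{by \eqref{U} and Tonelli's theorem}\\
&\le n\,\omega_n^{\frac1n}\int_0^{+\infty}t^{\sigma-1}R(t)\,\Vs(t)^{\frac{n-1}{n}}\,dt&&\quad\text{by \eqref{holder}}\\
&\le\int_{\{w>0\}}w^{\sigma-1}R(w)\,|\nabla w|\,dV&&\quad\text{by Lemma \ref{lem-iso}}\\
&\le\kappa\int_{\{w>0\}}\bigg(\frac{R(w)^{p'}\,w^{p^*}}{p'}+\frac{|\nabla w|^p}{p\,\kappa^p}\bigg)\,dV&&\quad\text{by Young's inequality}\\
&\le\kappa J&&\quad\text{by \eqref{two} and \eqref{norm}.}
\end{aligned}
\end{equation}
Hence equality holds throughout. Equality in Young's inequality means that
\begin{equation}\label{grad}
|\nabla w|=\kappa\,R(w)^{\frac1{p-1}}\,w^{\frac{p^*}{p}}\qquad\text{a.e.~in }\{w>0\}\,.
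\end{equation}
Furthermore, for a.e.~$t>0$ the two sides of \eqref{holder} are finite and equal, so that $U/v$ is a.e.~constant in the ball $\{|y|<R(t)\}$. These balls exhaust $\R^n$ as $t\to0$, whence $v=\lambda U$ a.e.~for some constant $\lambda>0$. By \eqref{levels} and \eqref{two}, this entails
\begin{equation}\label{R}
R(\lambda U(r))=r\quad\forall r\ge0\,,\qquad\Vs(t)=\lambda^{-p^*}\omega_n\,R(t)^n\quad\forall t>0\,.
\end{equation}
In particular $\Vs(\lambda)=0$, so we may assume that $w\le\lambda$ everywhere.

\smallskip
\noindent\emph{Step 3: the function $\rho$.} Let $\beta:=\lambda^{p^*/n}$ and $W(r):=\lambda U(\beta r)$. With the convention $W(+\infty)=0$, this is a decreasing bijection from $[0,+\infty]$ onto $[0,\lambda]$, so we can define $\rho:\Mb^n\to[0,+\infty]$ by $w=W(\rho)$. From \eqref{R} we get $R(W(r))=\beta r$ and
\[
V(\{\rho<r\})=\Vs(W(r))=\omega_nr^n\qquad\forall r>0\,.
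\]
Since $\lambda^{p^*/p}=\lambda\beta$, formulas \eqref{grad} and \eqref{ode} give
\[
|\nabla w|=\lambda\beta\,\kappa\,(\beta\rho)^{\frac1{p-1}}\,U(\beta\rho)^{\frac{p^*}{p}}=|W'(\rho)|\qquad\text{a.e.~in }\{\rho<+\infty\}\,.
\]
For integers $k\ge2$, let $\rho_k:=\min\{\max\{\rho,1/k\},k\}$. As $W'$ does not vanish on $[1/k,k]$, this truncation is a Lipschitz, piecewise $C^1$ function of $w$. By the chain rule, $\rho_k\in W^{1,p}_{\mathrm{loc}}(\Mb^n)$ and $|\nabla\rho_k|\le1$ a.e., so that $\rho_k$ coincides a.e.~with a $1$-Lipschitz function. Letting $k\to\infty$, we find a null set $N$ such that
\[
\rho(x)\le\rho(z)+\dist(x,z)\qquad\forall x,z\in\Mb^n\setminus N\,.
\]
Because $\{\rho<1\}$ has positive volume, $\rho$ is finite outside $N$, and it becomes $1$-Lipschitz on the whole of $\Mb^n$ after a modification on $N$.

Lemma \ref{lem-flat} now shows that $\Mb^n$ is isometric to $\R^n$ and that $|u|=W(\dist(\cdot,x_o))$ a.e., for some $x_o\in\Mb^n$. In particular $|u|$ is locally bounded away from zero, so by the chain rule $u/|u|$ belongs to $W^{1,p}_{\mathrm{loc}}(\Mb^n)$ and has zero gradient. Thus $u$ has constant sign, and \eqref{bubble} holds with $a=\pm\lambda\beta^{-\kappa}$ and $b=\beta^{-p'}$.
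\end{proof}

\begin{remark}
The optimality of $U$ in $\R^n$ was never used, and it follows from the same computation. Indeed, for any $u\in\dot W^{1,p}(\Mb^n)$ normalized by the identity in \eqref{norm}, the first four lines of \eqref{chain} together with \eqref{two} give $\int_{\Mb^n}|\nabla u|^p\,dV\ge\kappa^pJ$. This is \eqref{sob} with the Euclidean optimal constant. The sharp inequality of \cite{Aubin,Talenti} and \cite[Proposition 8.2]{Hebey}, as well as the classification of the Euclidean optimizers, are thus by-products of the proof.
\end{remark}

\end{document}
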